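\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Local Bragg response of a strongly interacting Fermi gas beyond the high momentum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local density approximation for the Bragg response of a trapped gas follows from the same approximation for equal-time observables, at any nonzero temperature and without restriction to high momentum. The only further assumption is that the uniform gas has an equilibrium dynamics obeying the $f$-sum rule, so resonant interactions and superfluidity need no special treatment. The result rests on an inequality, exact in any finite cloud, that gives the real-time response with an explicit error from equal-time averages in a bounded region. Line-resolved data from a large cloud then converge to the local density prediction in mean square over the wavevector, and can be inverted in anharmonic as well as harmonic traps.
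\end{abstract}

\maketitle

Inelastic scattering is the most direct probe of the excitations of a quantum fluid, and in cold atomic gases it takes the form of Bragg spectroscopy \cite{Stenger,Veeravalli}. Theory is usually formulated for a uniform gas, whereas trapped clouds are inhomogeneous. Lingham \emph{et al.} \cite{Lingham} bridged this gap by resolving the Bragg response along one axis of a harmonic trap and differentiating it, extending a method for the density and pressure \cite{Cheng,Ho}. They obtained homogeneous spectra of the unitary Fermi gas, with a pair peak that grows rapidly below the superfluid transition. Later experiments have used focused beams \cite{Hoinka,Carcy} or box potentials \cite{Biss}.

Local spectroscopy in a trap relies on the local density approximation (LDA) for a \emph{dynamical} quantity. In Ref.~\cite{Lingham} this was argued to hold at large wavevector $k$, because the response should then involve only distances of order $1/k$. That argument does not cover phonons, and it is delicate for the pair peak, which is attributed to long-range coherence. The dynamical LDA has been studied within Bogoliubov theory \cite{Zambelli}, mean-field theory \cite{Minguzzi} and superfluid effective field theory \cite{EFT}. Its static counterpart is on firmer ground, both theoretically \cite{Marchioro} and experimentally \cite{Nascimbene}. A rigorous passage from statics to dynamics normally requires a limit on the speed at which disturbances spread, such as the Lieb-Robinson bound \cite{LR}, and we know of none for zero-range interactions.

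In this Letter, we show that the $f$-sum rule can take the place of such a bound. We first derive an inequality that ties the response of any thermal cloud to its local equal-time correlations. We then use it to deduce the dynamical LDA from the static one. This removes the high momentum restriction from the scheme of Ref.~\cite{Lingham}, and a simple extension of the inversion removes the need for a harmonic trap.

Consider atoms of mass $m$ in grand canonical equilibrium at $\beta=1/k_BT<\infty$, and set $\hbar=1$. A probe with spatial profile $f$ couples to $A_f=\int f(\bx)\hat n(\bx)\dd^3x$, where $\hat n$ is the density operator. Linear response is described by
\begin{equation}
\phi_{fg}(t)=\langle[A_f^\dagger(t),A_g]\rangle .
\end{equation}
Apart from conservation of atom number, the only property of the Hamiltonian that we use is the $f$-sum rule,
\begin{equation}
\langle[A_f^\dagger,[H,A_g]]\rangle=F_{fg}\equiv\frac1m\int n\,\nabla f^*\!\cdot\!\nabla g\,\dd^3x ,
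\label{fsum}
\end{equation}
where $n=\langle\hat n\rangle$. It holds for any trap and any velocity-independent interaction, including the unitarity limit \cite{Combescot}.

Choose any family of number-conserving operators $X_s$, labelled by $s>0$ and acting in a bounded region $\Lambda$, and define
\begin{align}
G_s&=[X_s^\dagger,A_f]+[A_f^\dagger,X_s]-X_s^\dagger X_s-sX_sX_s^\dagger ,\\
\delta&=\beta F_{ff}-\int_0^\infty\frac{\dd s}{1+s}\langle G_s\rangle .
\label{delta}
\end{align}
Our first result, derived in the Supplemental material, is that $\delta\ge0$ and
\begin{equation}
\left|\phi_{ff}(t)+i\kappa\int_0^\infty\frac{s^{-it/\beta}\,\dd s}{1+s}\langle G_s\rangle\right|\le|\kappa|\,\delta ,
\label{ineq}
\end{equation}
with $\kappa=\sinh(\pi t/\beta)/\pi$. Both the estimate and its error are equal-time local averages, and the interaction and the trap appear in neither. If $\delta$ is small, the response is fixed whatever the rest of the cloud looks like.

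The mechanism is simple. Each $\langle G_s\rangle$ is a lower bound on one member of a family of quantum Fisher informations \cite{Petz96}, which are known to be frequency integrals of the response \cite{Hauke,Shitara}. Their weighted sum over $s$ is fixed by Eq.~(\ref{fsum}). Once the lower bounds nearly exhaust the sum rule, every one of them must be nearly tight. Trial families of this kind come from Kosaki's variational formula for the relative entropy \cite{Kosaki}, and the saturation argument is modelled on the equality and stability theorems for the data processing inequality \cite{Petz86,Carlen}. What we add is the use of the $f$-sum rule as the saturation condition, which yields a real-time bound. Other recent bounds on correlation functions take the equations of motion as input \cite{Cho,Lomwel}.

The best choice of $X_s$ has a physical meaning. Let $f$ vanish outside $\Lambda$ and let $\rho_\Lambda$ be the reduced density matrix. Compute a response $\phi^\Lambda$, with first frequency moment $F^\Lambda$, using the entanglement Hamiltonian $-k_BT\ln\rho_\Lambda$ in place of $H$. Then
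\begin{equation}
|\phi_{ff}(t)-\phi^\Lambda(t)|\le\frac{\beta}{\pi}\sinh\!\left(\frac{\pi|t|}{\beta}\right)(F_{ff}-F^\Lambda).
\label{ent}
\end{equation}
The exponential growth is mild for short pulses at low temperature. The coldest clouds of Ref.~\cite{Lingham} have $\hbar/k_BT\approx290\,\mu$s, so at the end of a $200\,\mu$s pulse the prefactor is only twice its linear extrapolation $|t|$.

We now turn to a large cloud in a potential $V(\bx/R)$, with $R\to\infty$ at fixed $T$ and central chemical potential $\mu_0$. We write $\br=\bx/R$ and $\mu(\br)=\mu_0-V(\br)$. The symbol $\langle\cdot\rangle_R$ refers to the cloud, and $\langle\cdot\rangle_\mu$ to the uniform gas of density $n(\mu)$. We make two assumptions.

(i) \emph{The LDA holds for equal-time observables.} For each bounded, number-conserving local observable $O$, with translate $O(\bb)$, and each bounded weight $w$ of bounded support,
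\begin{equation}
\int w(\br)\langle O(R\br)\rangle_R\,\dd^3r\to\int w(\br)\langle O\rangle_{\mu(\br)}\,\dd^3r .
\label{static}
\end{equation}
The same holds for the density with any bounded continuous weight, and $\int n(\mu(\br))\dd^3r<\infty$.

(ii) \emph{The uniform gas has a response function.} For each $\mu$ in the cloud, its translation-invariant state satisfies the Kubo-Martin-Schwinger (KMS) equilibrium condition for a time evolution of its observables, and obeys the $f$-sum rule.

Assumption (ii) defines the response per unit volume, $\phi_\mu(\bk,t)=[n(\mu)/\pi]\int\chi''_\mu(\bk,\omega)e^{-i\omega t}\dd\omega$, and the sum rule is the one used to normalize the spectra in Ref.~\cite{Lingham}. Nothing is assumed about the locality of the dynamics in the trapped cloud. We also need no decay of correlations, so the cloud may contain a superfluid core and a critical surface.

Let $v(\br)$ be the profile of the Bragg coupling and $w(\br)$ a detection weight, both real and bounded with bounded gradients. The relevant response is
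\begin{equation}
Y_R(\bk,t)=R^{-3}\phi_{w_\bk v_\bk}(t),
\end{equation}
where $w_\bk(\bx)=w(\bx/R)e^{i\bk\cdot\bx}$, and likewise for $v_\bk$. Our main result is that (i) and (ii) imply
\begin{equation}
\lim_{R\to\infty}\int_{k<k_0}\!\!\dd^3k\,\Big|Y_R(\bk,t)-\!\int\! wv\,\phi_{\mu(\br)}(\bk,t)\,\dd^3r\Big|^2=0
\label{main}
\end{equation}
for every $t$ and every $k_0$. For any given tolerance, the fraction of wavevectors at which the LDA fails therefore tends to zero. This covers phonons, pair breaking and the pair peak alike, and both broad and focused beams. The proof also applies unchanged to the spin response, which obeys the same sum rule.

Next we apply Eq.~(\ref{main}) to line measurements, taking $v=1$ and a weight that depends only on the axial coordinate $z$. Let $\sigma(\mu)$ be the momentum per unit volume that a weak pulse delivers to the uniform gas. The ratio $\sigma/n$ is proportional to $\chi''_\mu$ averaged over the power spectrum of the pulse. The momentum delivered to the cloud per unit length tends to
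\begin{equation}
\tilde\sigma(z)=\int\sigma(\mu(\br))\,\dd^2r_\perp ,
\label{line}
\end{equation}
which is the relation assumed in Ref.~\cite{Lingham}. In a harmonic trap it leads to their formula $\sigma/n=\dd\tilde\sigma/\dd\tilde n$, where $\tilde n$ is the line density.

For an anharmonic trap, label each slice by its largest chemical potential $\mu$. Let $W(\mu,\mu')\dd\mu'$ be the area of the part of that slice where the chemical potential lies within $\dd\mu'$ of $\mu'$. After subtracting from $\tilde\sigma$ the contribution of the dilute wings $\mu'<\mu_1$, where we take the response to be known, one finds
\begin{equation}
W(\mu,\mu)\,\sigma(\mu)=\frac{\dd\tilde\sigma}{\dd\mu}-\int_{\mu_1}^{\mu}\partial_\mu W(\mu,\mu')\,\sigma(\mu')\,\dd\mu' .
\label{volt}
\end{equation}
This is a standard Volterra equation. For smooth $W$ it can be solved by iteration, however large the anharmonicity. In a harmonic trap $W$ is constant and the integral vanishes.

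The same estimates constrain the signature of pair condensation. If the density and the local equal-time averages are continuous in $\mu$ at the transition, then so is $\phi_\mu(\bk,t)$, in mean square over $\bk$. With a pulse of finite length the pair peak can then rise steeply, but it cannot jump.

The scope of these results should be kept in mind. Equations~(\ref{ineq}) and (\ref{ent}) need neither (i) nor (ii), but Eq.~(\ref{main}) needs both. They are standard assumptions, and we do not prove them for the zero-range gas. We obtain no rate in $R$, and no convergence at each individual $\bk$. The wavevector and pulse length are held fixed as the cloud grows, which excludes the discrete modes at $k\sim1/R$ and the Doppler regime of Ref.~\cite{Zambelli}. Finally, we treat the momentum as it is delivered, and not its transport during time of flight.

In summary, the $f$-sum rule forces the real-time response of a thermal gas to follow its local equal-time correlations, with the explicit error given in Eq.~(\ref{ineq}). As a result, local Bragg spectroscopy of a large cloud requires only static local equilibrium and a well-defined homogeneous response. It is not limited to high momentum or to harmonic confinement.

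\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental material}

\noindent\textbf{Obtaining the response from equal-time data}

\medskip

Consider a finite cloud with $\langle\hat N^2\rangle<\infty$, energy eigenvalues $E_i$ and grand canonical probabilities $p_i>0$. All operators below conserve atom number, so they connect only states with $p_i/p_j=e^{-\beta\omega_{ij}}$, where $\omega_{ij}=E_i-E_j$. For bounded $f$ and $g$ with bounded gradients,
\begin{equation}
\phi_{fg}(t)=\sum_{ij}(p_j-p_i)(A_f)^*_{ij}(A_g)_{ij}\,e^{-i\omega_{ij}t},\qquad
F_{fg}=\sum_{ij}(p_j-p_i)\,\omega_{ij}(A_f)^*_{ij}(A_g)_{ij}.
\end{equation}
Densities commute at equal times, so $\phi_{fg}(0)=0$. Since $(p_j-p_i)\omega_{ij}\ge0$ and $|e^{-i\omega t}-1|\le|\omega t|$, the Cauchy-Schwarz inequality gives
\begin{equation}
|\phi_{fg}(t)|\le|t|\,(F_{ff}F_{gg})^{1/2}.
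\label{apriori}
\end{equation}

Let $\mathcal K$ be the Hilbert space of families $X=(X_s)$ with the scalar product
\begin{equation}
(X|X')=\int_0^\infty\frac{\dd s}{1+s}\langle X_s^\dagger X'_s+sX'_sX_s^\dagger\rangle
=\int_0^\infty\frac{\dd s}{1+s}\sum_{ij}(p_j+sp_i)(X_s)^*_{ij}(X'_s)_{ij}.
\end{equation}
We define a family $D[f]$, linear in $f$, and a unitary operator $U$ on $\mathcal K$ by
\begin{equation}
(D[f]_s)_{ij}=\frac{p_j-p_i}{p_j+sp_i}(A_f)_{ij},\qquad (UX)_s=s^{-it/\beta}X_s .
\end{equation}
They satisfy three identities:
\begin{align}
(X|D[f])&=\int_0^\infty\frac{\dd s}{1+s}\langle[X_s^\dagger,A_f]\rangle,\label{idA}\\
(D[f]|D[g])&=\beta F_{fg},\label{idB}\\
\phi_{fg}(t)&=-i\kappa\,(D[f]|UD[g]).\label{idC}
\end{align}
The first follows because the factor $p_j+sp_i$ cancels. For the other two we use
\begin{equation}
\int_0^\infty\frac{s^{\alpha}\,\dd s}{(1+s)(1+sy)}=\frac{\pi}{\sin\pi\alpha}\,\frac{y^{-\alpha}-1}{1-y},\qquad|\mathrm{Re}\,\alpha|<1,
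\end{equation}
with $y=p_i/p_j$. The limit $\alpha\to0$ gives Eq.~(\ref{idB}), which also shows that the sums and integrals converge absolutely. Setting $\alpha=-it/\beta$ gives $(D[f]|UD[g])=(i/\kappa)[\phi_{fg}(t)-\phi_{fg}(0)]$, which is Eq.~(\ref{idC}). Time evolution is thus represented by $U$, and $U$ does not change the region in which a family acts.

We call $X$ a \emph{local family} if $X_s$ is a step function of $s$, vanishing outside a compact subinterval of $(0,\infty)$, whose values are bounded operators in a cube $\Lambda$ that vanish above some number of atoms in $\Lambda$. The part of $A_f$ outside $\Lambda$ commutes with $X_s$, and the part inside is bounded at bounded atom number. Hence $[X_s^\dagger,A_f]$ and $G_s$ are bounded operators in $\Lambda$.

Put $D=D[f]$ and $Z=D-X$. Equations~(\ref{idA}) and (\ref{idB}) give
\begin{equation}
\|Z\|^2=\beta F_{ff}-\int_0^\infty\frac{\dd s}{1+s}\langle G_s\rangle=\delta ,
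\label{norm}
\end{equation}
so $\delta\ge0$. In the same way,
\begin{equation}
(D|UD)-(Z|UZ)=(X|UD)+(D|UX)-(X|UX)=\int_0^\infty\frac{s^{-it/\beta}\,\dd s}{1+s}\langle G_s\rangle .
\label{split}
\end{equation}
Multiplying by $-i\kappa$ and using $|(Z|UZ)|\le\delta$ proves Eq.~(\ref{ineq}) in the main text.

To obtain Eq.~(\ref{ent}), construct $D^\Lambda$ from the eigenvectors and eigenvalues of $\rho_\Lambda$. On operators in $\Lambda$ the scalar products of the two states agree. For each $s$, both $D_s$ and $D_s^\Lambda$ represent the functional $X_s\mapsto\langle[X_s^\dagger,A_f]\rangle$ on these operators. Therefore $D_s^\Lambda$ is the orthogonal projection of $D_s$ onto their closure. With $Z=D-D^\Lambda$ we have $\|Z\|^2=\beta(F_{ff}-F^\Lambda)$ and $(D|UD)=(D^\Lambda|UD^\Lambda)+(Z|UZ)$. Applying Eq.~(\ref{idC}) to both states gives Eq.~(\ref{ent}).

\bigskip
\noindent\textbf{Local families in the uniform gas}

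\medskip

The precise form of assumption (ii) is as follows. The state $\langle\cdot\rangle_\mu$ is translation invariant and measurable in $\mu$. In each cube it is given by a density matrix with a finite variance of the atom number. Represent it by a cyclic vector $\Omega$, and let $\mathcal M$ be the weak closure of the bounded, number-conserving local observables. We assume a self-adjoint generator $\mathcal L$, with $\mathcal L\Omega=0$, such that $B\mapsto e^{i\mathcal Lt}Be^{-i\mathcal Lt}$ maps $\mathcal M$ to itself and $\Omega$ is KMS at $\beta$. With $\Delta=e^{-\beta\mathcal L}$, the $f$-sum rule is the assumption
\begin{equation}
\langle A_f\Omega,\mathcal L(1-\Delta)A_g\Omega\rangle=\frac{n(\mu)}{m}\int\nabla f^*\!\cdot\!\nabla g\,\dd^3x
\label{homsum}
\end{equation}
for smooth $f$ and $g$ of compact support, understood as an equality of quadratic forms.

We use two standard theorems \cite{BR}. First, the KMS condition identifies $\Delta$ as the modular operator of $\Omega$ (Secs.~2.5.2 and 5.3.1 there). This means that the vectors $B\Omega$ with $B\in\mathcal M$ form a core for $\Delta^{1/2}$, that $\langle\Delta^{1/2}B\Omega,\Delta^{1/2}B'\Omega\rangle=\langle B'B^\dagger\rangle_\mu$, and that $\Delta$ commutes with symmetries of the state, such as translations. Second, by Kaplansky's theorem (Theorem 2.4.16), for each $B\in\mathcal M$ there are bounded local $B_l$ with $B_l\Omega\to B\Omega$ and $B_l^\dagger\Omega\to B^\dagger\Omega$.

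Truncating the local atom number shows that $A_f\Omega$ lies in the domain of $\Delta^{1/2}$ and obeys the same relation as $B\Omega$. The space $\mathcal K$ now consists of families of vectors $\xi_s$, with
\begin{equation}
\|\xi\|^2=\int_0^\infty\frac{\dd s}{1+s}\left(\|\xi_s\|^2+s\|\Delta^{1/2}\xi_s\|^2\right),\qquad
D[f]_s=\frac{1-\Delta}{1+s\Delta}A_f\Omega ,
\end{equation}
and a local family is identified with $X_s\Omega$. Equations~(\ref{apriori}) and (\ref{idA})--(\ref{split}) still hold, with the spectral integral of $\mathcal L$ replacing the sum over $i$ and $j$. The assumption (\ref{homsum}) enters through Eq.~(\ref{idB}).

By the two theorems, local operators applied to $\Omega$ form a core for $\Delta^{1/2}$. The state is given locally by a density matrix, so it suffices to take cubes of integer side and matrices with finitely many nonzero rational entries in a fixed basis of definite atom number. Step functions of $s$ with such values and rational endpoints are then dense in $\mathcal K$. They form a countable list of local families $X^{(1)},X^{(2)},\dots$, the same for every $\mu$, to which we add $X^{(0)}=0$.

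Fix $f$, and let $\Gamma_j=\int G_s\,\dd s/(1+s)$ be the bounded local observable built from $X^{(j)}$. Equation~(\ref{norm}) and the density of the list give
\begin{equation}
\delta_j(\mu)\equiv\frac{\beta n(\mu)}{m}\|\nabla f\|_2^2-\langle\Gamma_j\rangle_\mu=\|D[f]-X^{(j)}\|^2,\qquad\inf_j\delta_j(\mu)=0 .
\label{inf}
\end{equation}

Write $\hat f(\bk)=\int e^{-i\bk\cdot\bx}f\,\dd^3x$. The form $\phi_{fg}(t)$ is translation invariant and is bounded by Eq.~(\ref{apriori}). It can therefore be written as $\int\hat f^*\hat g\,\phi_\mu(\bk,t)\,\dd^3k/(2\pi)^3$, with $|\phi_\mu|\le|t|nk^2/m$. This defines $\phi_\mu$ for almost every $\bk$. Let $A_\bk$ be $A_g$ for $g=e^{i\bk\cdot\bx}$, and introduce the bounded local operators
\begin{equation}
O_j(\bk)=\int_0^\infty\frac{s^{-it/\beta}\,\dd s}{1+s}\,[X_s^{(j)\dagger},A_\bk].
\end{equation}
For any smooth $g$ of compact support, Eqs.~(\ref{idA}) and (\ref{idC}) give
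\begin{equation}
\int\frac{\dd^3k}{(2\pi)^3}\,\hat g\left[\hat f^*\phi_\mu+i\kappa\langle O_j(\bk)\rangle_\mu\right]=-i\kappa\,(D[f]-X^{(j)}|UD[g]).
\end{equation}
The modulus of the right side is at most $|\kappa|(\beta n\delta_j/m)^{1/2}\|\nabla g\|_2$. The functions $k\hat g$ are dense in $L^2$, so
\begin{equation}
\int\frac{\dd^3k}{(2\pi)^3k^2}\left|\hat f^*\phi_\mu+i\kappa\langle O_j(\bk)\rangle_\mu\right|^2\le\frac{\kappa^2\beta n(\mu)}{m}\,\delta_j(\mu).
\label{hom}
\end{equation}

From now on we take $f\ge0$ with unit integral and support in $|\bx|<1/k_0$, so that $|\hat f|\ge\cos1>1/2$ for $k<k_0$.

The continuity statement in the main text follows at once. Suppose that $n$ and all bounded local averages are continuous at $\mu_c$, and choose $j$ with $\delta_j(\mu_c)<\epsilon^2$. Then $\delta_j(\mu)<\epsilon^2$ for nearby $\mu$. By Eq.~(\ref{hom}), $\phi_\mu$ lies within $O(\epsilon)$, in $L^2(k<k_0)$, of $-i\kappa\langle O_j\rangle_\mu/\hat f^*$. This function is continuous in $L^2$ at $\mu_c$ by dominated convergence, and $\epsilon$ is arbitrary.

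\bigskip
\noindent\textbf{Taking the limit of a large cloud}

\medskip

We now prove Eq.~(\ref{main}). Fix $t$, $k_0$ and $\epsilon>0$. Below, $C$ denotes constants independent of $R$ and $\epsilon$, and $N_R=O(R^3)$ is the mean atom number.

We first assign a local family to each point of the cloud. By Eq.~(\ref{inf}), $\min_{j\le M}\delta_j(\mu(\br))$ decreases to zero as $M\to\infty$. It is bounded by $\delta_0(\mu(\br))$, which is proportional to the density and so is integrable. By dominated convergence there is a measurable index $j(\br)$, taking finitely many values and equal to zero outside a bounded set, such that
\begin{equation}
\int\delta_{j(\br)}(\mu(\br))\,\dd^3r<\epsilon^2 .
\label{choice}
\end{equation}
Let $f_\bb(\bx)=f(\bx-\bb)$, and let $X_\bb$ be the family $X^{(j(\bb/R))}$ translated by $\bb$. In the space $\mathcal K$ of the \emph{trapped} cloud, put $Z_\bb=D[f_\bb]-X_\bb$. Equation~(\ref{norm}) expresses its norm through equal-time averages, so assumption (i) applies:
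\begin{equation}
\frac1{R^3}\int\|Z_\bb\|^2\dd^3b=\frac{\beta N_R}{mR^3}\|\nabla f\|_2^2-\int\langle\Gamma_{j(\br)}(R\br)\rangle_R\,\dd^3r
\;\longrightarrow\;\int\delta_{j(\br)}(\mu(\br))\,\dd^3r<\epsilon^2 .
\label{transfer}
\end{equation}
This is the step that carries the locality of the uniform gas over to the cloud.

Next we build a plane wave from these pieces. The function $h=\int w(\bb/R)e^{i\bk\cdot\bb}f_\bb\,\dd^3b$ satisfies
\begin{equation}
h(\bx)-\hat f(\bk)w_\bk(\bx)=e^{i\bk\cdot\bx}\int\left[w\!\left(\frac{\bx-\bx'}{R}\right)-w\!\left(\frac{\bx}{R}\right)\right]e^{-i\bk\cdot\bx'}f(\bx')\,\dd^3x' .
\end{equation}
For $k<k_0$ its right side has gradient at most $C/R$. Equation~(\ref{idB}) then gives
\begin{equation}
\|D[h]-\hat fD[w_\bk]\|^2\le CN_R/R^2,\qquad\|D[v_\bk]\|^2\le CN_R .
\label{norms}
\end{equation}
By linearity,
\begin{equation}
D[h]=\int w(\bb/R)e^{i\bk\cdot\bb}X_\bb\,\dd^3b+Z(\bk),\qquad Z(\bk)=\int w(\bb/R)e^{i\bk\cdot\bb}Z_\bb\,\dd^3b ,
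\end{equation}
where the last integral is the Fourier transform of a square-integrable function with values in $\mathcal K$. Plancherel's theorem and Eq.~(\ref{transfer}) give $\int\|Z(\bk)\|^2\dd^3k\le C\epsilon^2R^3$ for large $R$.

Substituting into Eq.~(\ref{idC}) and using Eq.~(\ref{norms}), we find
\begin{equation}
\hat f^*Y_R=-\frac{i\kappa}{R^3}\int w(\bb/R)e^{-i\bk\cdot\bb}(X_\bb|UD[v_\bk])\,\dd^3b-\frac{i\kappa}{R^3}(Z(\bk)|UD[v_\bk])+O(1/R).
\label{Y}
\end{equation}
By the Cauchy-Schwarz inequality, the second term has norm at most $C\epsilon$ in $L^2(k<k_0)$.

By Eq.~(\ref{idA}), the first term involves only equal-time commutators. Over the cube in which $X_\bb$ acts, $v$ equals $v(\bb/R)$ up to $O(1/R)$. Translation by $\bb$ multiplies $A_\bk$ by $e^{-i\bk\cdot\bb}$. Hence $e^{-i\bk\cdot\bb}(X_\bb|UD[v_\bk])$ equals $v(\bb/R)$ times the average of $O_{j(\bb/R)}(\bk)$ translated by $\bb$, up to $O(1/R)$ at fixed $\epsilon$. By assumption (i), the first term of Eq.~(\ref{Y}) tends to
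\begin{equation}
-i\kappa\int wv\,\langle O_{j(\br)}(\bk)\rangle_{\mu(\br)}\,\dd^3r .
\label{limit}
\end{equation}
The convergence holds for each $\bk$ and is bounded, so it also holds in $L^2(k<k_0)$.

Finally we return to the uniform gas. By Eq.~(\ref{hom}) and the triangle inequality, the $L^2(k<k_0)$ distance between the function (\ref{limit}) and $\hat f^*\int wv\,\phi_{\mu(\br)}\dd^3r$ is at most
\begin{equation}
C\int\left[n(\mu(\br))\,\delta_{j(\br)}(\mu(\br))\right]^{1/2}\dd^3r\le C\epsilon ,
\end{equation}
where we used the Cauchy-Schwarz inequality and Eq.~(\ref{choice}). Since $|\hat f|>1/2$, the integral in Eq.~(\ref{main}) has upper limit at most $C\epsilon^2$ as $R\to\infty$. As $\epsilon$ is arbitrary, Eq.~(\ref{main}) follows.

\bigskip
\noindent\textbf{Recovering the homogeneous response from line data}

\medskip

A Bragg pulse adds the potential $u(t)e^{i\bk\cdot\bx}+\mathrm{c.c.}$, where $u$ is bounded and of finite duration. The force along $\bk$, weighted by $w$, is $-iku(t)A_{w_\bk}+\mathrm{h.c.}$ We average over the relative phase of the lasers, which removes all terms not containing both $u$ and $u^*$. To second order in $u$, Kubo's formula gives the delivered momentum
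\begin{equation}
\frac{P_w}{R^3}=2k\,\mathrm{Re}\int\dd t\int_{-\infty}^t\dd t'\,u^*(t)u(t')\,Y_R(\bk,t-t'),
\end{equation}
with $v=1$. The same expression with $\phi_\mu$ in place of $Y_R$ defines
\begin{equation}
\sigma(\mu)=\frac{k\,n(\mu)}{\pi}\int\left|\int u(t)e^{i\omega t}\dd t\right|^2\chi''_\mu(\bk,\omega)\,\dd\omega .
\end{equation}
Equation~(\ref{apriori}) bounds $Y_R$ uniformly in $R$ over the pulse, so Eq.~(\ref{main}) may be integrated over time. It gives $P_w/R^3\to\int w\,\sigma(\mu(\br))\dd^3r$ in mean square over $\bk$. For weights $w(z)$ this is Eq.~(\ref{line}). The derivatives below act on this limiting profile.

Suppose that the largest chemical potential $\mu$ in a slice decreases monotonically with $z$ on one side of the trap. Suppose also that $W$ and $\partial_\mu W$ are continuous for $\mu_1\le\mu'\le\mu\le\mu_0$, with $W(\mu,\mu)>0$, and that $n$ is bounded in this range. The trap need not be separable or symmetric. With the known contribution of $\mu'<\mu_1$ subtracted, Eq.~(\ref{line}) reads
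\begin{equation}
\tilde\sigma(\mu)=\int_{\mu_1}^\mu W(\mu,\mu')\,\sigma(\mu')\,\dd\mu' .
\end{equation}
Differentiating gives Eq.~(\ref{volt}) for almost every $\mu$. Let $c=\max|\partial_\mu W(\mu,\mu')|/W(\mu,\mu)$. After division by $W(\mu,\mu)$, the $q$th power of the integral operator in Eq.~(\ref{volt}) has norm at most $[c(\mu_0-\mu_1)]^q/q!$ on bounded functions. The iteration therefore converges to the unique bounded solution. An error in $(\dd\tilde\sigma/\dd\mu)/W(\mu,\mu)$ is amplified by at most $e^{c(\mu_0-\mu_1)}$.

In a harmonic trap $W$ is constant, so $c=0$ and no subtraction of the wings is needed. Then $\dd\tilde\sigma=W\sigma\,\dd\mu$ and $\dd\tilde n=Wn\,\dd\mu$, and their ratio is the relation $\sigma/n=\dd\tilde\sigma/\dd\tilde n$ of Ref.~\cite{Lingham}.

\end{document}
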